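# A short proof of the $j$-Santaló inequalities by symmetrizing in opposite orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $j$-Santaló inequalities of Kalantzopoulos and Saroglou, for functions and for sets, in all the cases they established. The key observation is that polarity survives coordinate Steiner symmetrization if one function is symmetrized in the opposite order to the others. This follows by averaging over signs. One application of the Prékopa–Leindler inequality then finishes the proof. We also show that only one function needs to be even, and that the $j$-Santaló conjecture is false for odd $j<k$ in dimension at least two.

## 1. Introduction

Fix integers $2\le j\le k$ and put $N=\binom kj$. Write $x(l)$ for the $l$-th coordinate of $x\in\mathbb R^n$, $|\cdot|$ for volume, and $B_j^n$ for the unit ball of the norm $\|\cdot\|_j$. Define
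$$
\mathcal S_j(x_1,\dots,x_k)=\sum_{l=1}^n\ \sum_{I}\ \prod_{i\in I}x_i(l),
$$
where $I$ always runs over the $j$-element subsets of $\{1,\dots,k\}$. A set $A$ is *symmetric* if $A=-A$. A set or function is *unconditional* if it is invariant under all sign changes of the coordinates.

**Theorem 1** (Kalantzopoulos–Saroglou [KS, Theorems 1.6 and 1.7]). *Let $\rho:\mathbb R\to[0,\infty]$ be non-increasing. Let $f_1,\dots,f_k:\mathbb R^n\to[0,\infty)$ be even integrable functions with*
$$
\prod_{i=1}^k f_i(x_i)\le\rho\big(\mathcal S_j(x_1,\dots,x_k)\big)\qquad\text{for all }x_1,\dots,x_k\in\mathbb R^n. \tag{1}
$$
*Assume one of the following:*

- *(i) all the $f_i$ are unconditional;*
- *(ii) $j=k$;*
- *(iii) $j$ is even and $f_3,\dots,f_k$ are unconditional.*

*Then*
$$
\prod_{i=1}^k\int_{\mathbb R^n}f_i\le\left(\int_{\mathbb R^n}\rho\big(N\|u\|_j^j\big)^{1/k}\,du\right)^k. \tag{2}
$$
*In the same three cases, symmetric convex bodies with $\mathcal S_j\le N$ on $K_1\times\dots\times K_k$ satisfy*
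$$
\prod_{i=1}^k|K_i|\le|B_j^n|^k, \tag{3}
$$
*and this bound is attained by $K_1=\dots=K_k=B_j^n$.*

For $j=k=2$, (3) is the symmetric Blaschke–Santaló inequality. The *$j$-Santaló conjecture* of [KS] asserts (2) and (3) without any of (i)–(iii).

### Previous proofs

Kolesnikov and Werner [KW] proved case (i) for $j=2$. The proof of Theorem 1 in [KS] has three stages.

1. Case (i) follows from the Prékopa–Leindler inequality, by the method of Ball [B].
2. For convex bodies, (ii) and (iii) are reduced to (i) in the manner of Meyer and Pajor [MP]. One body is symmetrized and a second is replaced by a generalized polar of the rest. The sections of that polar are compared using the Brunn–Minkowski inequality. This is repeated for every coordinate and, when $j=k$, for $k-1$ successive pairs of bodies.
3. The result is transferred from bodies to functions. This requires regularizing and inverting $\rho$, convexifying level sets, and applying Prékopa–Leindler again.

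Later work develops the same methods. Kolesnikov [K] generalizes case (ii) by symmetrization. Kolesnikov, Livshyts and Rotem [KLR] treat two functions and general costs, applying Prékopa–Leindler to sections at each symmetrization. A general form of stage 3 is given in [LMR].

For $j=2$ the full conjecture is now known. Nakamura and Tsuji [NT] proved it for exponential $\rho$. Chen, Li, Xi and Xu [CLXX] proved it in general, using multi-marginal transport and maximal spacelike graphs. These results do not cover $j>2$, and we do not reprove them.

### What is new

We replace stages 2 and 3 by two elementary lemmas. They show that symmetrizing in opposite orders preserves hypothesis (1) on the positive orthant. Symmetrization preserves every integral exactly, so this reduction needs no volume inequality. It also uses no polar bodies, no convexity and no regularity of $\rho$. It applies directly to functions and treats (ii) and (iii) by one computation.

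The reversal of order is a discrete analogue of the time reversal in the stochastic proofs of the two-function inequality by Courtade, Fathi and Mikulincer [CFM] and Lehec [L]. Our last step, on the positive orthant, is the known argument of stage 1.

Section 2 contains the whole proof. Section 3 adds two complements that are not in [KS].

### The one quoted inequality

Let $P=(0,\infty)^n$. We use the multiplicative Prékopa–Leindler inequality, once.

**(PL)** *Let $g_1,\dots,g_k,h:P\to[0,\infty)$ be integrable. Suppose that for all $a_1,\dots,a_k\in P$ we have $\prod_i g_i(a_i)\le h(u)^k$, where $u(l)=\prod_i a_i(l)^{1/k}$. Then $\prod_i\int_P g_i\le\left(\int_P h\right)^k$.*

This is the classical Prékopa–Leindler inequality for $k$ functions (see [G]) after the substitution $x(l)=e^{y(l)}$. It follows by Fubini's theorem and induction from the case $n=1$, which is the version quoted in [KS].

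## 2. Proof of Theorem 1

### Symmetrization

The Steiner symmetral of a Borel set $A\subset\mathbb R^n$ in the $l$-th coordinate is
$$
\sigma_lA=\big\{x:\ 2|x(l)|<\operatorname{length}\big(A\cap(x+\mathbb Re_l)\big)\big\},
$$
where length means one-dimensional Lebesgue measure. By Fubini's theorem, $\sigma_lA$ is a Borel set of the same volume as $A$. It is invariant under the sign change of coordinate $l$. The operation $\sigma_l$ commutes with all coordinate sign changes and with increasing countable unions. In particular,
$$
A^{\rightarrow}=\sigma_1\sigma_2\cdots\sigma_nA
\qquad\text{and}\qquad
A^{\leftarrow}=\sigma_n\cdots\sigma_2\sigma_1A
$$
are unconditional sets of volume $|A|$.

A bounded Borel function $f\ge0$ is symmetrized through its level sets. Put $f^{\rightarrow}(x)=\sup\{t>0:x\in\{f>t\}^{\rightarrow}\}$, with $\sup\emptyset=0$. For $t>0$,
$$
\{f^{\rightarrow}>t\}=\bigcup_{s>t}\{f>s\}^{\rightarrow}=\{f>t\}^{\rightarrow}.
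$$
So $f^{\rightarrow}$ is bounded and unconditional, and has the same integral as $f$. Define $f^{\leftarrow}$ in the same way.

The first lemma says that each point of $A^{\rightarrow}\cap P$ comes from a binary tree of points of $A$.

**Lemma 2.** *Let $A\subset\mathbb R^n$ be Borel and let $a\in A^{\rightarrow}\cap P$. There is a map $T:\{\pm1\}^n\to A$ such that, for every $l$,*

- *the coordinate $T(\varepsilon)(l)$ depends only on $\varepsilon(1),\dots,\varepsilon(l)$;*
- *$\mathbb E\big[\varepsilon(l)\,T(\varepsilon)(l)\big]\ge a(l)$, where $\varepsilon$ is uniform on $\{\pm1\}^n$.*

*If $A$ is symmetric, $T$ can be chosen odd. The same holds for $a\in A^{\leftarrow}\cap P$, with $T(\varepsilon)(l)$ depending only on $\varepsilon(l),\dots,\varepsilon(n)$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Write $a=(a(1),a')$ and $A_r=\{y\in\mathbb R^{n-1}:(r,y)\in A\}$. The operations $\sigma_2,\dots,\sigma_n$ act on each slice $A_r$ separately. So $a\in A^{\rightarrow}$ means that
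$$
F=\{r\in\mathbb R:\ a'\in(A_r)^{\rightarrow}\}
$$
has length greater than $2a(1)$. Choose $r_+,r_-\in F$ with $r_+-r_-\ge2a(1)$. Let $T_\pm:\{\pm1\}^{n-1}\to A_{r_\pm}$ be the maps that the induction hypothesis gives for $a'$, and set
$$
T(\pm1,\eta)=\big(r_\pm,\,T_\pm(\eta)\big).
$$
This map has the required dependence on $\varepsilon$. For $l=1$ the expectation is $(r_+-r_-)/2\ge a(1)$. For $l>1$ it is the average of the corresponding expectations for $T_+$ and $T_-$, so it is at least $a(l)$.

If $A$ is symmetric, then $A_{-r}=-A_r$. Hence $(A_{-r})^{\rightarrow}=(A_r)^{\rightarrow}$ and $F=-F$. We may then choose $r_+\ge a(1)$, $r_-=-r_+$ and $T_-(\eta)=-T_+(-\eta)$. This $T_-$ has the same expectations as $T_+$, and it makes $T$ odd.

For $A^{\leftarrow}$, reverse the order of the coordinates. $\square$

### Opposite orders preserve polarity

**Lemma 3.** *Let $A_1,\dots,A_k\subset\mathbb R^n$ be symmetric Borel sets. Consider either of the following cases:*

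- *(ii) $j=k$, and $(U_1,\dots,U_k)=(A_1^{\leftarrow},A_2^{\rightarrow},A_3^{\rightarrow},\dots,A_k^{\rightarrow})$;*
- *(iii) $j$ is even, $A_3,\dots,A_k$ are unconditional, and $(U_1,\dots,U_k)=(A_1^{\leftarrow},A_2^{\rightarrow},A_3,\dots,A_k)$.*

*Then for all $a_i\in U_i\cap P$ there are $x_i\in A_i$ with $\mathcal S_j(x_1,\dots,x_k)\ge\mathcal S_j(a_1,\dots,a_k)$.*

*Proof.* For each symmetrized set, let $T_i:\{\pm1\}^n\to A_i$ be the odd map that Lemma 2 gives for $a_i$. For $i\ge3$ in case (iii), put $T_i(\varepsilon)(l)=\varepsilon(l)a_i(l)$. This is also an odd map into $A_i$.

Let $X_i=T_i(\varepsilon_i)\in A_i$, where $\varepsilon_1,\dots,\varepsilon_k$ are uniform random sign vectors coupled as follows.

- In case (ii), $\varepsilon_2,\dots,\varepsilon_k$ are independent and $\varepsilon_1$ is their coordinatewise product.
- In case (iii), $\varepsilon_1=\dots=\varepsilon_k$.

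In both cases the columns $C_l=(\varepsilon_1(l),\dots,\varepsilon_k(l))$, $1\le l\le n$, are independent, and $\prod_{i\in I}\varepsilon_i(l)=1$ for every $j$-element set $I$.

Fix $l$ and condition on $C_l$. Then *$X_1(l),\dots,X_k(l)$ are independent*. Indeed, $X_1(l)$ is now determined by the columns after $l$, and $X_2(l),\dots,X_k(l)$ by the columns before $l$. In case (ii) these last $k-1$ variables use independent sign vectors. In case (iii) all of them except $X_2(l)$ are constant.

For each $i$, the signs $\varepsilon_i(m)$ with $m\ne l$ remain independent and uniform. So $\mathbb E[X_i(l)\mid C_l]$ is a function of $\varepsilon_i(l)$ alone, and this function is odd because $T_i$ is odd. Thus
$$
\mathbb E[X_i(l)\mid C_l]=b_i\,\varepsilon_i(l),\qquad\text{where}\quad b_i=\mathbb E[\varepsilon_i(l)X_i(l)]\ge a_i(l)>0. \tag{4}
$$
Hence, for every $j$-element set $I$,
$$
\mathbb E\prod_{i\in I}X_i(l)
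=\mathbb E\prod_{i\in I}\mathbb E[X_i(l)\mid C_l]
=\prod_{i\in I}b_i
\ \ge\ \prod_{i\in I}a_i(l). \tag{5}
$$
Summing over $I$ and $l$ gives $\mathbb E\,\mathcal S_j(X_1,\dots,X_k)\ge\mathcal S_j(a_1,\dots,a_k)$. Some value of $(X_1,\dots,X_k)$ is therefore the required tuple. $\square$

### Conclusion

We may assume that the right side of (2) is finite, so that $\rho<\infty$ on $(0,\infty)$. Lowering the $f_i$ preserves (1). We may therefore take them bounded (truncate and use monotone convergence) and Borel (set them to zero on a suitable unconditional Borel null set).

Let $(g_1,\dots,g_k)$ be
$$
(f_1,\dots,f_k),\qquad
(f_1^{\leftarrow},f_2^{\rightarrow},\dots,f_k^{\rightarrow}),\qquad
(f_1^{\leftarrow},f_2^{\rightarrow},f_3,\dots,f_k)
$$
in cases (i), (ii) and (iii) respectively. Each $g_i$ is unconditional, so $\int_{\mathbb R^n}f_i=2^n\int_Pg_i$. We claim that
$$
\prod_i g_i(a_i)\le\rho\big(\mathcal S_j(a_1,\dots,a_k)\big)\qquad\text{for all }a_1,\dots,a_k\in P. \tag{6}
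$$
This is clear in case (i), and also when some $g_i(a_i)=0$. Otherwise take $0<t_i<g_i(a_i)$ and apply Lemma 3 to $A_i=\{f_i>t_i\}$, for which $U_i=\{g_i>t_i\}$. It gives points $x_i\in A_i$ with
$$
\prod_i t_i<\prod_i f_i(x_i)\le\rho\big(\mathcal S_j(x_1,\dots,x_k)\big)\le\rho\big(\mathcal S_j(a_1,\dots,a_k)\big).
$$
Letting $t_i\uparrow g_i(a_i)$ proves (6).

Now put $u(l)=\prod_ia_i(l)^{1/k}$. Each index $i$ lies in $Nj/k$ of the $N$ sets $I$. The arithmetic–geometric mean inequality therefore gives $\sum_I\prod_{i\in I}a_i(l)\ge Nu(l)^j$. By (6),
$$
\prod_ig_i(a_i)\le\rho\big(N\|u\|_j^j\big).
$$
Apply (PL) with $h(u)=\rho(N\|u\|_j^j)^{1/k}$ and multiply by $2^{nk}$. This is (2).

Taking $f_i=\mathbf 1_{K_i}$ and $\rho=\mathbf 1_{(-\infty,N]}$ gives (3). Finally, Hölder's inequality gives
$$
\mathcal S_j(x_1,\dots,x_k)\le\sum_I\prod_{i\in I}\|x_i\|_j\le N\qquad\text{for }x_1,\dots,x_k\in B_j^n.
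$$
So $K_1=\dots=K_k=B_j^n$ satisfies the hypothesis and attains equality in (3). $\blacksquare$

**Example.** The reversal of order is essential. Let $K=\{x^2+(y-x)^2\le1\}\subset\mathbb R^2$, whose polar is $K^\circ=\{(x+y)^2+y^2\le1\}$. Both $K^{\rightarrow}$ and $(K^\circ)^{\leftarrow}$ are the open unit disc. But $(K^\circ)^{\rightarrow}=\{x^2/2+2y^2<1\}$ is not contained in the polar of $K^{\rightarrow}$.

## 3. Two complements

The same proof allows weaker symmetry assumptions.

**Proposition 4.** *In case (ii), inequality (2) holds if only $f_1$ is assumed even. In case (iii), it holds without assuming that $f_2$ is even. The same applies to (3), where the $K_i$ may also be arbitrary measurable sets of finite volume with the required symmetries.*

*Proof.* Convexity was never used, and evenness was used only to obtain (4). If $A_i$ is not symmetric, take the map $T_i$ from Lemma 2 without requiring it to be odd. Then (4) becomes
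$$
\mathbb E[X_i(l)\mid C_l]=c_i+b_i\,\varepsilon_i(l),\qquad b_i\ge a_i(l),
$$
with constants $c_i$, and $c_i=0$ whenever $T_i$ is odd. It suffices to check that the extra terms in the expansion of $\prod_{i\in I}(c_i+b_i\varepsilon_i(l))$ have mean zero, for then (5) is unchanged.

In case (ii) we have $c_1=0$. Each extra term is a multiple of
$$
\prod_{i\notin J}\varepsilon_i(l)=\prod_{i\in J}\varepsilon_i(l)
$$
for some nonempty $J\subset\{2,\dots,k\}$. This is a product of independent uniform signs, so it has mean zero.

In case (iii) only $c_2$ can be nonzero. The only possible extra term is a multiple of $\varepsilon_1(l)^{j-1}=\varepsilon_1(l)$, which has mean zero. $\square$

In contrast, the parity assumption in (iii) cannot be removed.

**Proposition 5.** *Let $n\ge2$, and let $j$ be odd with $3\le j<k$. There is a symmetric convex body $K_1\supsetneq B_j^n$ such that $\mathcal S_j\le N$ on $K_1\times B_j^n\times\dots\times B_j^n$. Hence (3) fails for these bodies, and the $j$-Santaló conjecture is false for these $n,j,k$, for bodies and for functions.*

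*Proof.* For real $r_1,\dots,r_k$, sum the inequalities $\prod_{i\in I}r_i\le\frac1j\sum_{i\in I}|r_i|^j$ over $I$. This gives
$$
\sum_I\prod_{i\in I}r_i\le\frac Nk\sum_{i=1}^k|r_i|^j. \tag{7}
$$

We claim that (7) is strict when $r_1<0$. Equality would force all $|r_i|$ to equal $|r_1|$ and all the products $\prod_{i\in I}r_i$ to be positive. Since $j<k$, for any two indices $p\ne q$ there is a set $J$ of $j-1$ indices containing neither. Comparing $J\cup\{p\}$ with $J\cup\{q\}$ shows that $r_p$ and $r_q$ have the same sign. So all the $r_i$ are negative. As $j$ is odd, the products are then negative, a contradiction.

Let $v=2^{-1/j}(e_1-e_2)$. Then $\|v\|_j=1$, and both $v$ and $-v$ have a negative coordinate. Summing (7) over the coordinates gives
$$
\mathcal S_j(\pm v,x_2,\dots,x_k)<N\qquad\text{for all }x_2,\dots,x_k\in B_j^n.
$$
By compactness, this remains true with $(1+\delta)v$ in place of $v$ for some $\delta>0$. Since $\mathcal S_j$ is affine in its first argument, we may take
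$$
K_1=\operatorname{conv}\big(B_j^n\cup\{\pm(1+\delta)v\}\big).\qquad\square
$$

We make no claim about the general conjecture for even $j$ with $4\le j<k$.
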